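\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}

\title{Cancellation for noncommutative surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bell and Zhang proved that over an algebraically closed field of characteristic zero, every finitely generated noncommutative domain $A$ of Gelfand--Kirillov dimension two is determined by the polynomial ring $A[t]$.
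We solve the cancellation problem for these algebras over algebraically closed fields of positive characteristic.
We show that $A[t]$ determines $A$, whether up to isomorphism, Morita equivalence, or derived equivalence, if and only if $A$ admits no nontrivial action of the additive group, and that this holds if and only if no central localization of $A$ is the ring of crystalline differential operators on a curve.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. All algebras, homomorphisms, and equivalences of categories will be over $k$.
An algebra $A$ is \emph{cancellative} if $A[t]\cong B[t]$ forces $A\cong B$.
Replacing both isomorphisms by Morita equivalences, or both by derived equivalences, gives the notions of \emph{Morita cancellative} and \emph{derived cancellative} algebras, due to Lu, Wu, and Zhang \cite{LuWZ}.
For commutative algebras this is Zariski's problem: the polynomial ring in two variables is cancellative \cite{Rus}, and the polynomial ring in three variables is not \cite{Gup}.

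By a \emph{surface} we mean a finitely generated domain of Gelfand--Kirillov dimension two which is not commutative.
Bell and Zhang showed that over an algebraically closed field of characteristic zero, every surface is cancellative \cite[Theorem 0.5]{BZ}.
The reason is a dichotomy: in characteristic zero, a surface has either trivial center or no action of the additive group, and each of these properties implies cancellation.
We determine which surfaces are cancellative in characteristic $p$.

Differential operators show that the dichotomy fails in this case.
Let $C=\Spec\OO$ be a smooth affine curve with an \'etale coordinate $x$, and put $\partial=d/dx$.
The ring $D_C$ of crystalline differential operators is the Ore extension $\OO[y;\partial]$. Its center is $\OO^p[y^p]$, where $\OO^p$ is the subring of $p$th powers \cite{BMR}.
For each $g\in\OO$, the additive group acts on $D_C$ by $y\mapsto y+g\tau$, and the action on the center is given by Jacobson's formula for $p$-curvature:
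\begin{equation}\label{eq:jacobson}
	(y+g\tau)^p=y^p+\partial^{p-1}(g)\,\tau+g^p\tau^p.
\end{equation}
At a zero of $g$, the right side is linear in $\tau$. This will allow us to exchange $y^p$ with a polynomial variable along any finite set of fibers over $C$.

\begin{definition}
	An algebra is \emph{rigid} if it admits no nontrivial action of the additive group.
\end{definition}

We will see that every surface which is not rigid agrees with some $D_C$ after a central element is inverted (Theorem \ref{thm:normal-form}). Thus the example above governs the general case.

\begin{theorem}\label{thm:main}
	For a surface $A$, the following are equivalent:
	\begin{enumerate}
		\item $A$ is cancellative;
		\item $A$ is Morita cancellative;
		\item $A$ is derived cancellative;
		\item $A$ is rigid;
		\item there is no nonzero central $f\in A$ such that $A[f^{-1}]\cong D_C$ for a smooth affine curve $C$.
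	\end{enumerate}
\end{theorem}

The surface is not assumed to be noetherian, regular, or finite over its center.
When cancellation fails, it fails with arbitrarily many moduli.

\begin{theorem}\label{thm:moduli}
	Let $A$ be a surface which is not rigid, and let $m\geq 0$.
	There are a nonempty open set $U\subseteq\mathbb A^m$ and surfaces $B_a$, indexed by $a\in U(k)$, such that
	\[ B_a[t]\cong A[t]. \]
	No $B_a$ is derived equivalent to $A$, and each $B_a$ is derived equivalent to $B_{a'}$ for only finitely many $a'\in U(k)$.
\end{theorem}

Earlier criteria in positive characteristic, such as effectiveness of the discriminant \cite[Theorem 5.2]{BZ}, give sufficient conditions for cancellation; see \cite{HTW} for a survey and \cite[\S5]{LeWZ} for questions which they leave open.
In Gelfand--Kirillov dimension one, finitely generated prime algebras over $k$ are cancellative \cite[Theorem 0.6]{LeWZ}, while Bell, Hamidizadeh, Huang, and Venegas used $p$th powers in Ore extensions to give counterexamples over imperfect fields \cite{BHHV}.

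Several of our tools have earlier sources.
The use of Tsen's theorem to study invariant rings follows \cite{BZ}.
Homogenization of additive group actions is due to Derksen, Hadas, and Makar-Limanov \cite{DHM}, and the passage from rigidity to cancellation adapts the argument of Crachiola and Makar-Limanov for commutative domains \cite{CM}.
The algebras $B_a$ are affine modifications in the sense of Kaliman and Zaidenberg \cite{KZ}. Moving the center of a modification by an automorphism of the cylinder is a known way to obtain stable isomorphisms of varieties \cite{Asa,DMP}.
The feature special to our setting is that a modification divides the central element $y^p$ without dividing $y$. The associated graded ring of $B_a$ therefore fails to be normal along the modified fibers, and this lets us recover those fibers from $B_a$.

In \S\ref{s:examples} we apply Theorem \ref{thm:main} to some standard families.
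The conclusion of Bell and Zhang's theorem remains true for all surfaces which are not of PI degree $p$. It fails for the Jordan plane, an Artin--Schelter regular algebra of dimension two.

\section{Geometry of additive group actions}

\subsection{Preliminaries on actions}

We write $Z(R)$ for the center of an algebra $R$.

\begin{definition}
	An \emph{action} (of the additive group) on an algebra $R$ is a homomorphism
	\[ \phi\colon R\to R[\tau],\qquad \phi(r)=\sum_{i\geq0}\phi_i(r)\tau^i, \]
	such that $\phi_0=\mathrm{id}$ and $\phi_i\phi_j=\binom{i+j}{i}\phi_{i+j}$.
	Its ring of \emph{invariants} is $R^\phi=\{r\mid\phi(r)=r\}$, and it is \emph{trivial} if $R^\phi=R$.
\end{definition}

Substituting $t$ for $\tau$ in an action gives a $k[t]$-linear automorphism of $R[t]$, whose inverse is obtained by substituting $-t$.
For $r\neq0$, let $\deg_\phi r$ be the degree of $\phi(r)$ in $\tau$.
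If $R$ is a domain, then $\deg_\phi$ is additive on products. In particular, the factors of a nonzero invariant are invariant.

\begin{lemma}\label{lem:rescale}
	Let $R$ be a finitely generated domain, $S$ a multiplicative set of nonzero central elements, and $\phi$ a nontrivial action on $R[S^{-1}]$ fixing $S$.
	There is $s\in S$ such that for every nonzero central invariant $u\in sR$, the formula
	\[ r\mapsto\sum_i u^i\phi_i(r)\tau^i \]
	defines a nontrivial action on $R$ with invariants $R\cap R[S^{-1}]^\phi$.
\end{lemma}
\begin{proof}
	Since $u$ is nonzero, central, and invariant, the formula defines an action on $R[S^{-1}]$ with the same invariants as $\phi$.
	It preserves $R$ if we choose $s$ so that $s\phi_i(r)\in R$ for all $i\geq1$ and all $r$ in a finite generating set of $R$.
	Its restriction to $R$ is nontrivial because $R$ and $S^{-1}$ generate $R[S^{-1}]$.
\end{proof}

The next lemma is a form of the usual division algorithm for additive group actions.

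\begin{lemma}\label{lem:division}
	Let $\phi$ be a nontrivial action on a domain $R$. Suppose that $R^\phi$ is commutative, with fraction field $L$, and let $S$ be the set of $p$th powers of nonzero elements of $R^\phi$.
	Then $S$ is central in $R$, and
	\[ R[S^{-1}]=L[w;\delta] \]
	for some $w\in R$ and some derivation $\delta$ of $L$.
\end{lemma}
\begin{proof}
	Suppose $\deg_\phi r=n>0$. The relations among the $\phi_i$ show that $\phi_n(r)$ is invariant.
	If $q$ is the largest power of $p$ dividing $n$, then $\binom nq\neq0$ in $k$, so $\phi_{n-q}(r)$ has degree exactly $q$.
	It follows that the least positive value $d$ of $\deg_\phi$ is a power of $p$, and that it divides every value of $\deg_\phi$.

	Choose $w$ of degree $d$. For $l\in R^\phi$ we have $\phi_d([w,l])=[\phi_d(w),l]=0$, so $[w,l]\in R^\phi$ by minimality of $d$.
	Thus $\delta=[w,-]$ is a derivation of $R^\phi$.
	The sum $\sum_i R^\phi w^i$ is direct by degree, so it is the Ore extension $R^\phi[w;\delta]$.

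	If $\deg_\phi r=jd>0$, then
	\[ \phi_d(w)^j\,r-\phi_{jd}(r)\,w^j \]
	is zero or has smaller degree. By induction, for each $r\in R$ there is a nonzero $l\in R^\phi$ with $lr\in R^\phi[w;\delta]$.
	An element $s\in S$ is killed by $\delta$, so $l[s,r]=[s,lr]=0$, and $s$ is central.
	Since $R^\phi[S^{-1}]=L$, the lemma follows.
\end{proof}

We will homogenize actions as in \cite{DHM}. The version below does not require the associated graded ring to be finitely generated.

\begin{lemma}\label{lem:homogenize}
	Let $R$ be an algebra with an exhaustive ascending filtration indexed by $\mathbb N$, such that $\gr R$ is a domain.
	Suppose there is a nonzero central $f\in R$ of degree zero such that $(\gr R)[f^{-1}]$ is finitely generated.
	Then every nontrivial action $\phi$ on $R$ induces a nontrivial action $\bar\phi$ on $\gr R$. The maps $\bar\phi_i$ are homogeneous, and $\bar\phi$ fixes the leading term of every element of $R^\phi$.
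\end{lemma}
\begin{proof}
	Write $\deg$ for the filtration degree.
	Choose $r_1=f,r_2,\ldots,r_n\in R$ whose leading terms, together with $f^{-1}$, generate $(\gr R)[f^{-1}]$.
	By induction on degree, for every nonzero $r\in R$ there is $e\geq0$ such that $f^er$ is a linear combination of products of the $r_j$, each of degree at most $\deg r$.
	In particular, $\phi$ does not fix all the $r_j$. Put
	\[ \lambda=\max\Big\{\frac{\deg\phi_i(r_j)-\deg r_j}{i}\ \Big|\ i\geq1,\ \phi_i(r_j)\neq0\Big\}. \]

	Extend $\deg$ to $R[\tau]$ by giving $\tau$ degree $-\lambda$.
	The associated graded ring is the domain $(\gr R)[\tau]$, so $\deg$ remains additive.
	By construction, $\deg\phi(r_j)=\deg r_j$ for all $j$.
	Hence $\deg\phi(f^er)\leq\deg r$ for $r$ and $e$ as above. Since $\deg\phi(f)=0$, we get $\deg\phi(r)\leq\deg r$, that is,
	\[ \deg\phi_i(r)\leq\deg r+i\lambda. \]
	Regarding the filtration as indexed by $\mathbb Q$, we obtain maps $\bar\phi_i$ on $\gr R$ which are homogeneous of degree $i\lambda$.
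	They inherit the identities defining an action.
	The action is nontrivial because the maximum defining $\lambda$ is attained, and it fixes the leading terms of invariants by construction.
\end{proof}

\subsection{Rulings}

Let $L/k$ be a function field in one variable, and let $x\in L\setminus L^p$, so that $L/k(x)$ is finite and separable.
The ring of crystalline differential operators on $L$ is $D_L=L[y;d/dx]$.
It is a left and right principal ideal domain, free of rank $p^2$ over its center $L^p[y^p]$.

The subfield $L$ consists of zero and the units of $D_L$, and the order of a nonzero operator $r$ is $\dim_L(D_L/D_Lr)$.
Commutators with $L$ identify $\gr_1D_L$ with $T_L=\Der_k(L)$, and $\gr D_L$ with the symmetric algebra on $T_L$.
An operator of order $n$ thus has a \emph{symbol} in $T_L^{\otimes n}$.
An $L^p$-linear automorphism of $D_L$ fixes $L$ pointwise, since $p$th roots in $L$ are unique, and so it preserves orders and symbols.
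We identify the places of $L$ with those of $L^p$.

\begin{definition}
	Let $A$ be a surface and $K=\Frac Z(A)$.
	A \emph{ruling} of $A$ is a subfield $F\subseteq K$ such that:
	\begin{itemize}
		\item $F$ is a function field in one variable over $k$, and $F=\Frac(F\cap Z(A))$;
		\item the subring $FA\subseteq A\otimes_{Z(A)}K$ is isomorphic as an $F$-algebra to $D_L$, where $L=F^{1/p}$.
	\end{itemize}
	A place of $F$ is \emph{special} if some element of $Z(A)$ of order $p$ has a symbol with a pole at that place.
	We write $\Sigma(A,F)$ for the set of special places.
\end{definition}

By the discussion above, $\Sigma(A,F)$ does not depend on the isomorphism $FA\cong D_L$.

\begin{remark}\label{rem:maximal}
	If $F$ is a ruling, then $K=F(y^p)$, so $F$ is algebraically closed in $K$. Hence no ruling properly contains another.
\end{remark}

\subsection{Local normal form}

\begin{theorem}\label{thm:normal-form}
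	Let $\phi$ be a nontrivial action on a surface $A$.
	Then $A^\phi$ is commutative, and if $L=\Frac A^\phi$, then $F_\phi=L^p$ is a ruling of $A$.
	Moreover, there are an element $x\in A^\phi$ with $x^p$ central, a nonzero $f\in k[x^p]$, and a finite \'etale $k[x,f^{-1}]$-algebra $\OO$ with fraction field $L$, such that
	\begin{equation}\label{eq:normal-form}
		A[f^{-1}]=\OO[y;d/dx]
	\end{equation}
	for some $y\in A[f^{-1}]$.
\end{theorem}
\begin{proof}
	Let $r\in A$ be any element which is not invariant.
	If $W\subseteq A^\phi$ is a finite-dimensional subspace containing $1$, then $(W+kr)^{2n}$ contains the direct sum $\bigoplus_{i\leq n}W^nr^i$.
	Hence $\GK A^\phi\leq1$.
	A finitely generated domain of Gelfand--Kirillov dimension at most one is finite over its center \cite{SW}, and is therefore commutative by Tsen's theorem.
	It follows that $A^\phi$ is commutative and that $L$ has transcendence degree at most one.

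	By Lemma \ref{lem:division}, $L[w;\delta]$ is a central localization of $A$, and $\delta\neq0$ because $A$ is not commutative.
	Choose $x\in A^\phi$ with $\delta(x)\neq0$, and set $y=\delta(x)^{-1}w$ and $\partial=\delta(x)^{-1}\delta$.
	Then $x^p$ is central, $\partial(x)=1$, and $L[w;\delta]=L[y;\partial]$.

	Write finitely many generators of $A$ as polynomials in $y$ over $L$, and let $L_1$ be the field generated over $k(x)$ by their coefficients.
	It is finite over $k(x)$. It is separable over $k(x)$ because $\partial(x)\neq0$ implies $x\notin L_1^p$.
	Thus $\partial$ restricts to $d/dx$ on $L_1$ and preserves $L_1$.
	We obtain $A\subseteq L_1[y;\partial]$, so $A^\phi\subseteq L_1$ and $L=L_1$.
	In particular, $L$ is a function field and $L^p$ is a ruling.

	The subring $k(x^p)A^\phi$ of $L$ is finite over $k(x^p)$. It is therefore a field, and equals $L$. Hence $k(x^p)A=L[y;\partial]$.
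	Let $\overline\OO$ be the integral closure of $k[x]$ in $L$.
	Choose a nonzero $f\in k[x^p]$ such that $A[f^{-1}]$ contains $\overline\OO$ and $y$, and such that $\OO=\overline\OO[f^{-1}]$ is \'etale over $k[x]$ and contains the coefficients of the generators of $A$.
	Then $\partial$ preserves $\OO$, and \eqref{eq:normal-form} holds.
\end{proof}

\begin{corollary}\label{cor:rulings}
	Every ruling of a surface $A$ is of the form $F_\phi$ for a nontrivial action $\phi$.
	Further, conditions 4 and 5 of Theorem \ref{thm:main} are equivalent.
\end{corollary}
\begin{proof}
	Let $F$ be a ruling. The action $y\mapsto y+\tau$ on $FA\cong D_L$ has invariants $L$.
	Lemma \ref{lem:rescale} gives a nontrivial action $\phi$ on $A$ with $A^\phi\subseteq L$.
	Then $F_\phi\subseteq F$, and equality holds by Remark \ref{rem:maximal}.

	If $A$ is not rigid, then condition 5 fails by Theorem \ref{thm:normal-form}.
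	Conversely, suppose $A[f^{-1}]\cong D_C$ with $C=\Spec\OO$.
	Being a central unit of $D_C$, the element $f$ lies in $\OO^p$, and $\OO^p=(\OO^p\cap A)[f^{-1}]$.
	Hence $\Frac\OO^p$ is a ruling, and $A$ is not rigid.
\end{proof}

\section{The obstruction to cancellation}\label{s:obstruction}

In this section, $A$ is a surface which is not rigid.
We fix $L$, $x$, $f$, $\OO$, and $y$ as in Theorem \ref{thm:normal-form}, and set
\[ C=\Spec\OO,\qquad F=L^p,\qquad \partial=d/dx,\qquad X=x^p. \]
We also fix $N\geq0$ such that the central element $z=f^Ny^p$ lies in $A$.

\subsection{Modification along fibers}

\begin{definition}
	A polynomial $a\in k[X]$ is \emph{admissible} if it is monic, nonconstant, squarefree in $k[X]$, and prime to $f$.
	For admissible $a$, let
	\[ B_a=A[z/a]\subseteq A[a^{-1}]. \]
\end{definition}

The algebra $B_a$ is finitely generated and lies between $A$ and a central localization of $A$, so it is a surface.
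Since $A\subseteq B_a\subseteq FA$, the field $F$ is a ruling of $B_a$.

\begin{proposition}\label{prop:stable}
	For every admissible $a$, we have $B_a[t]\cong A[t]$.
\end{proposition}
\begin{proof}
	Choose $c\in k[X]$ such that $c(\lambda)^p=\lambda^{p-1}$ at every root $\lambda$ of $a$, and put $g=c(X)-x^{p-1}$.
	Then
	\[ \partial^{p-1}(g)=-(p-1)!=1,\qquad g^p=c(X)^p-X^{p-1}\in a\,k[X], \]
	where the second statement uses that $a$ is squarefree.

	Consider the action on $A[f^{-1}]$ which fixes $\OO$ and sends $y$ to $y+g\tau$.
	By Lemma \ref{lem:rescale}, there is $M\geq0$ such that $y\mapsto y+ug\tau$ is an action on $A$ for every nonzero $u\in f^Mk[X]$.
	As $a$ is prime to $f$, we may choose such a $u$ with $f^Nu\equiv1\bmod a$.
	Let $\theta$ be the automorphism of $A[t]$ obtained by setting $\tau=t$.
	It fixes $a$, and \eqref{eq:jacobson} gives
	\[ \theta(z)=z+f^Nu\,t+f^Nu^pg^pt^p\in z+t+aA[t]. \]

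	Let $\psi$ be the automorphism of $A[t]$ which fixes $A$ and sends $t$ to $t-z$.
	Then $\psi\theta$ fixes $a$, and $\psi\theta(z)\in t+aA[t]$.
	The extension of $\psi\theta$ to $A[a^{-1}][t]$ therefore carries $B_a[t]=A[t][z/a]$ onto
	\[ A[t][t/a]=A[t/a], \]
	which is a polynomial ring in one variable over $A$.
\end{proof}

We give $B_a\subseteq D_L$ the filtration by order. Let $\eta$ be the symbol of $y$, so that $\gr B_a\subseteq L[\eta]$.

\begin{lemma}\label{lem:symbols}
	For every admissible $a$,
	\[ (\gr B_a)[f^{-1}]=\OO[\eta,\eta^p/a]\cong\OO[\eta,V]/(\eta^p-aV). \]
	The special places of $B_a$ lying on $C$ are exactly the zeros of $a$.
	The set $\Sigma(B_a,F)$ is finite and properly contains $\Sigma(A,F)$.
\end{lemma}
\begin{proof}
	The algebra $B_a[f^{-1}]$ is spanned over $\OO$ by the elements $y^i(y^p/a)^j$ with $0\leq i<p$ and $j\geq0$.
	Their orders $i+pj$ are distinct, so their symbols form an $\OO$-basis of $(\gr B_a)[f^{-1}]$. This proves the first statement.

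	In particular, the symbol of an element of $B_a$ of order $p$ lies in $\OO\cdot\eta^p/a$.
	The symbol of the central element $z/a$ generates this module, and $\eta$ generates the tangent bundle of $C$.
	Thus the special places on $C$ are the zeros of $a$.
	Only finitely many places lie outside $C$, so $\Sigma(B_a,F)$ is finite.

	Since $Z(A)\subseteq Z(B_a)$, we have $\Sigma(A,F)\subseteq\Sigma(B_a,F)$.
	By \eqref{eq:normal-form}, no place on $C$ is special for $A$.
	On the other hand, $a$ has a zero on $C$, because $C$ surjects onto $\Spec k[X,f^{-1}]$.
\end{proof}

\subsection{Uniqueness of the ruling}

The surface $A$ may have infinitely many rulings. The next proposition shows that a modified surface has only one.

\begin{proposition}\label{prop:unique}
	For every admissible $a$, the field $F$ is the only ruling of $B_a$.
\end{proposition}
\begin{proof}
	By Corollary \ref{cor:rulings} and Remark \ref{rem:maximal}, it is enough to prove that $B_a^\phi\subseteq L$ for every nontrivial action $\phi$ on $B_a$.

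	Let $G=\gr B_a$, a commutative domain with fraction field $L(\eta)$.
	By Lemmas \ref{lem:symbols} and \ref{lem:homogenize}, $\phi$ induces a nontrivial action $\bar\phi$ on $G$.
	Put $E=\Frac G^{\bar\phi}$.
	By Lemma \ref{lem:division}, some localization of $G$ is a polynomial ring $E[w]$. In particular, $E$ has transcendence degree one.

	We claim that $X\in E$.
	Otherwise $a(X)$ has positive degree in $w$, so it lies in a maximal ideal $\mathfrak p$ of $E[w]$.
	The ring $R=E[w]_{\mathfrak p}$ is a discrete valuation ring, and it is the localization of $G$ at $\mathfrak p\cap G$.
	Since $f$ and $a$ are coprime in $k[X]$, the element $f$ is a unit of $R$. Hence $G[f^{-1}]\subseteq R$.

	Write $a=b^p$ with $b\in k[x]$.
	Then $(\eta/b)^p=\eta^p/a\in R$, so $\eta/b\in R$ by normality.
	Thus there is $h\in G\setminus\mathfrak p$ with $h\eta\in b\,G[f^{-1}]$.
	By Lemma \ref{lem:symbols},
	\[ G[f^{-1}]/(b)\cong(\OO/b\OO)[\eta,V]/(\eta^p), \]
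	and in this ring the annihilator of $\eta$ is generated by $\eta^{p-1}$.
	Hence $h$ lies in the ideal $(b,\eta)$ of $G[f^{-1}]$.
	But $b$ and $\eta$ lie in the maximal ideal of $R$, since their $p$th powers lie in $aR$.
	This contradicts $h\notin\mathfrak p$, and the claim is proved.

	It follows that $E$ is algebraic over $k(X)$.
	An element of $L[\eta]$ which is algebraic over $k(X)$ lies in $L$, so $G^{\bar\phi}\subseteq L$.
	As $\bar\phi$ fixes the symbol of every element of $B_a^\phi$, all nonzero elements of $B_a^\phi$ have order zero.
\end{proof}

\section{Morita and derived equivalence of surfaces}

\subsection{Tilting complexes and rulings}

A \emph{tilting complex} over $R$ is a bounded complex $P$ of finitely generated projective right modules which generates the perfect derived category and satisfies $\Hom(P,P[i])=0$ for $i\neq0$.
By Rickard's theorem, $R'$ is derived equivalent to $R$ if and only if $R'\cong\End(P)$ for a tilting complex $P$ over $R$. Morita equivalence is the case where $P$ is concentrated in degree zero.
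The action of $Z(R)$ on $P$ gives an isomorphism $Z(R)\to Z(R')$ \cite{Ric89,Ric91}, which we use to identify the centers.

\begin{lemma}\label{lem:tilting}
	Let $P$ be a tilting complex over $R$, and let $R'=\End(P)$.
	\begin{enumerate}
		\item For a multiplicative subset $S$ of the center, $P[S^{-1}]$ is a tilting complex over $R[S^{-1}]$ with endomorphism ring $R'[S^{-1}]$.
		\item If $s$ is central and is a nonzerodivisor in both $R$ and $R'$, then $P/sP$ is a tilting complex over $R/sR$ with endomorphism ring $R'/sR'$.
		\item If $R'$ is a domain and $R$ is a matrix ring over a left and right principal ideal domain $\Lambda$, then $R'\cong\Lambda$ as algebras over the center.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Extension of scalars takes generators to generators.
	In the first two cases, the endomorphism complex of the new generator is quasi-isomorphic to the localization of that of $P$, and to the cone of $s$ on that of $P$, respectively. This proves 1 and 2.

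	For 3, we may assume $R=\Lambda$.
	Then $P$ is isomorphic in the derived category to the sum of its shifted cohomology modules, and each of these is the sum of a free module and a torsion module.
	Since $R'$ has no nontrivial idempotents, $P$ is a shift of $\Lambda$ or of a torsion module.
	A torsion module does not generate, so $P$ is a shift of $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:invariance}
	Let $A$ and $A'$ be derived equivalent surfaces.
	There is an isomorphism $\gamma\colon\Frac Z(A)\to\Frac Z(A')$ such that for every ruling $F$ of $A$, the field $\gamma(F)$ is a ruling of $A'$, and
	\[ \gamma(\Sigma(A,F))=\Sigma(A',\gamma(F)). \]
\end{proposition}
\begin{proof}
	Write $A'=\End(P)$ for a tilting complex $P$ over $A$, and let $\gamma$ come from the identification of both centers with a single ring $Z$.
	Invert the nonzero elements of $F\cap Z$.
	By parts 1 and 3 of Lemma \ref{lem:tilting}, there is an isomorphism $FA'\cong FA\cong D_L$ of $Z$-algebras.
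	Hence $F$ is a ruling of $A'$.
	The special places agree, as they depend only on the embedding $Z\subseteq D_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
	We use the notation of \S\ref{s:obstruction}.
	Fix an admissible cubic $a_0$, and let $U$ be the set of admissible polynomials of degree $m+3$ which are divisible by $a_0$.
	The coefficients of $a/a_0$ identify $U$ with a nonempty open subset of $\mathbb A^m$.
	Proposition \ref{prop:stable} gives $B_a[t]\cong A[t]$ for all $a\in U(k)$.

	If $A$ were derived equivalent to $B_a$, then Propositions \ref{prop:invariance} and \ref{prop:unique} would give an automorphism of $F$ carrying $\Sigma(A,F)$ onto $\Sigma(B_a,F)$.
	This is impossible, because these finite sets have different cardinalities by Lemma \ref{lem:symbols}.

	Now fix $a\in U(k)$, and suppose that $B_{a'}$ is derived equivalent to $B_a$.
	In the same way, there is an automorphism $\gamma$ of $F$ over $k$ with
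	\[ \gamma(\Sigma(B_a,F))=\Sigma(B_{a'},F). \]
	Fix three distinct zeros of $a_0$ on $C$. They are special for $B_{a'}$, so $\gamma^{-1}$ sends them into the finite set $\Sigma(B_a,F)$.
	Only finitely many automorphisms of a smooth projective curve fix three given points, so there are finitely many possibilities for $\gamma$.
	By Lemma \ref{lem:symbols}, the roots of $a'$ are the values of $X$ at the places of $\Sigma(B_{a'},F)$ lying on $C$.
	Thus $\gamma$ determines $a'$, and there are finitely many possibilities for $a'$.
\end{proof}

\subsection{Rigid surfaces}

\begin{proposition}\label{prop:semirigid}
	Let $A$ be a finitely generated rigid domain. Then the invariants of any nontrivial action on $A[t]$ are contained in $A$.
\end{proposition}
\begin{proof}
	Let $\phi$ be such an action, and apply Lemma \ref{lem:homogenize} to the filtration by degree in $t$, with $f=1$.
	We obtain a nontrivial action $\bar\phi$ on $\gr A[t]=A[t]$ for which the maps $\bar\phi_i$ are homogeneous.

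	Suppose some invariant of $\phi$ has positive degree in $t$.
	Then $\bar\phi$ fixes a nonzero element $ct^n$ with $c\in A$ and $n>0$, so it fixes $t$.
	Hence $\bar\phi$ descends to an action on $A[t]/(t-1)\cong A$.
	As $\bar\phi$ is nontrivial, there are $r\in A$ and $i\geq1$ with $\bar\phi_i(r)\neq0$.
	This element is homogeneous, so it remains nonzero modulo $t-1$.
	The action on $A$ is therefore nontrivial, contrary to rigidity.
\end{proof}

\begin{lemma}\label{lem:coefficients}
	Suppose a domain is written as a polynomial ring in two ways, $R[t]=R'[s]$, with $R'\subseteq R$.
	Then $R'=R$, and $s=ut+c$ for some $u\in R^\times$ and $c\in R$.
\end{lemma}
\begin{proof}
	The degree $d$ of $s$ in $t$ is positive, since otherwise $R'[s]\subseteq R$.
	An element of degree $n$ in $s$ has degree $nd$ in $t$.
	Hence $R=R'$ and $d=1$.
	Writing each of $s$ and $t$ in terms of the other shows that the leading coefficient of $s$ is a unit.
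\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Conditions 4 and 5 are equivalent by Corollary \ref{cor:rulings}, and each of conditions 1, 2, and 3 implies condition 4 by Theorem \ref{thm:moduli}.
	It remains to show that a rigid surface $A$ satisfies 1, 2, and 3.

	Suppose $A[t]=B[s]$. The action $s\mapsto s+\tau$ has invariants $B$, so $B\subseteq A$ by Proposition \ref{prop:semirigid}.
	Lemma \ref{lem:coefficients} gives $B=A$. Thus $A$ is cancellative.

	Next suppose $A[t]=\End(P)$ for a tilting complex $P$ over $B[s]$, so that
	\[ Z(A)[t]=Z(B)[s]. \]
	We claim that $Z(B)\subseteq Z(A)$.

	Assume first that $A$ satisfies no polynomial identity.
	A domain of finite Gelfand--Kirillov dimension is an Ore domain. By a theorem of Smith and Zhang \cite{SZ}, the center of the quotient division ring of $A$ then has Gelfand--Kirillov dimension at most $\GK A-2=0$.
	Hence $Z(A)=k$, and comparing transcendence degrees gives $Z(B)=k$.

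	Now assume that $A$ satisfies a polynomial identity.
	Let $S=Z(B)\setminus\{0\}$ and $K'=\Frac Z(B)$.
	By Posner's theorem \cite[13.6.5]{MR}, inverting all nonzero central elements of $A[t]$ gives a division algebra of finite dimension over its center.
	By Lemma \ref{lem:tilting}, this division algebra is derived equivalent to $B[S^{-1}]\otimes_{K'}K'(s)$.
	A tilting complex over a division algebra has cohomology in a single degree, so $B[S^{-1}]\otimes_{K'}K'(s)$ is a central simple $K'(s)$-algebra.
	It follows that $B[S^{-1}]$ is a matrix ring over a central division $K'$-algebra $\Delta$.
	Applying Lemma \ref{lem:tilting} to $P[S^{-1}]$, we obtain an isomorphism
	\[ A[t][S^{-1}]\cong\Delta[s] \]
	of $K'[s]$-algebras.
	The action $s\mapsto s+\tau$ on $\Delta[s]$ fixes $K'$.
	By Lemma \ref{lem:rescale}, there is therefore a nontrivial action on $A[t]$ fixing $Z(B)$.
	Proposition \ref{prop:semirigid} shows that $Z(B)\subseteq A$, which proves the claim.

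	By Lemma \ref{lem:coefficients}, $s=ut+c$ with $u\in Z(A)^\times$ and $c\in Z(A)$.
	By Lemma \ref{lem:tilting}, $P/sP$ is a tilting complex over $B$ with endomorphism ring
	\[ A[t]/(ut+c)\cong A. \]
	Hence $A$ is derived cancellative.
	If $P$ is concentrated in degree zero, then so is $P/sP$, and thus $A$ is also Morita cancellative.
\end{proof}

\section{Ore extensions and other examples}\label{s:examples}

Since $D_C$ has PI degree $p$, condition 5 of Theorem \ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:pi}
	A surface which satisfies no polynomial identity, or whose PI degree is different from $p$, is cancellative, Morita cancellative, and derived cancellative.
\end{corollary}

\begin{corollary}\label{cor:ore}
	Let $A=k[x][w;\sigma,\delta]$ be an Ore extension which is not commutative, where $\sigma(x)=qx+c$ with $q\in k^\times$ and $c\in k$.
	Then $A$ is cancellative if and only if $q\neq1$.
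\end{corollary}
\begin{proof}
	Put $h=\delta(x)$.
	If $q\neq1$, then $\delta$ becomes inner over $k(x)$, so the quotient division ring of $A$ is that of $k(x)[w';\sigma]$ for some $w'$.
	The order of $\sigma$ is the order of $q$, which is infinite or prime to $p$. Corollary \ref{cor:pi} applies.

	If $\sigma=\mathrm{id}$, then $h\neq0$. Inverting the central element $h^p$ gives $D_C$ for $C=\Spec k[x,h^{-1}]$, so $A$ is not cancellative.

	If $q=1$ and $c\neq0$, then $w'=w+h/c$ satisfies $[x,w']=-cw'$.
	Thus $A=k[w'][x;-cw'\,d/dw']$, and we are in the previous case.
\end{proof}

For $\sigma=\mathrm{id}$, the choices $h=1$, $x$, and $x^2$ give the first Weyl algebra, the enveloping algebra of the nonabelian Lie algebra of dimension two, and the Jordan plane.

\begin{example}
	Let $J=k\langle x,w\rangle/(wx-xw-x^2)$ be the Jordan plane.
	In \S\ref{s:obstruction} we may take $f=x^p$ and $y=x^{-2}w$.
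	The $p$th power of the derivation $x^2\,d/dx$ is zero, so $w^p=x^{2p}y^p$, and we may take $z=w^p$.
	The algebra
	\[ B=J\Big[\frac{w^p}{x^p-1}\Big] \]
	satisfies $B[t]\cong J[t]$ by Proposition \ref{prop:stable}. As in the proof of Theorem \ref{thm:moduli}, it is not derived equivalent to $J$.

	The other Artin--Schelter regular algebras of dimension two generated in degree one are the commutative plane and the quantum planes. These are cancellative by \cite{Rus} and by \cite{BZ} or Corollary \ref{cor:ore}, so the Jordan plane is the only exception.
\end{example}

\begin{example}
	For a nonzero polynomial $Q$, consider the generalized Weyl algebra with generators $e_+,e_-,h$ and relations
	\[ [h,e_\pm]=\pm e_\pm,\qquad e_-e_+=Q(h),\qquad e_+e_-=Q(h-1). \]
	These algebras include the quantized Kleinian singularities of type $A$ and, for $p>2$, the quotients of $U(\mathfrak{sl}_2)$ in which the Casimir element is a scalar.
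	The element $e_+^p$ is central, and inverting it gives $k[e_+^{\pm1}][h;e_+\,d/de_+]=D_{\mathbb G_m}$.
	By Theorem \ref{thm:main}, none of these algebras is cancellative.
\end{example}

\end{document}
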